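\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\title{Sharp thresholds for oriented cycles in randomly perturbed digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araujo, Balogh, Krueger, Piga, and Treglown proved that adding $Cn$ random edges to an $n$-vertex digraph of minimum semi-degree $\alpha n$ typically creates every orientation of a cycle of every length, where $C=O(\alpha^{-4})$. They asked for the optimal dependence of $C$ on $\alpha$. We determine it exactly for all $\alpha$ below an absolute constant, including $\alpha=o(1)$ as long as $\alpha n\to\infty$. The threshold is an explicit function $C^*(\alpha)=\log(1/\alpha)+o(1)$ that comes from the Karp--Sipser formula. For consistently oriented Hamilton cycles, we show that $C^*(\alpha)$ is the threshold for every $\alpha<1/2$. We also find the asymptotically optimal number of random edges under a minimum total degree condition.
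\end{abstract}

\maketitle

\section{Introduction}

A digraph can be Hamiltonian because it is dense or because it is random. By a theorem of Ghouila-Houri~\cite{GH}, an $n$-vertex digraph $D$ has a consistently oriented Hamilton cycle if its \emph{minimum semi-degree} $\delta^0(D)$, the least of all its in- and outdegrees, is at least $n/2$. In the random digraph $D(n,p)$, each ordered pair of distinct vertices is an edge independently with probability $p$. Montgomery~\cite{MontCycles} proved that if $pn-\log n\to\infty$, then asymptotically almost surely (a.a.s.) $D(n,p)$ contains all orientations of a Hamilton cycle.

Bohman, Frieze, and Martin~\cite{BFM} showed that much less of each resource is needed when the two are combined. If $\delta^0(D_0)\ge\alpha n$ and $C$ is large in terms of $\alpha$, then $D_0\cup D(n,C/n)$ a.a.s.\ has a consistently oriented Hamilton cycle. Krivelevich, Kwan, and Sudakov~\cite{KKS} obtained consistently oriented cycles of all lengths, and the following result removed the restriction on the orientation.

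\begin{theorem}[Araujo, Balogh, Krueger, Piga, and Treglown~\cite{ABKPT}]\label{thm:old}
Let $\alpha>0$ and let $C$ be sufficiently large in terms of $\alpha$. For any $n$-vertex digraph $D_0$ with $\delta^0(D_0)\ge\alpha n$, a.a.s.\ $D_0\cup D(n,C/n)$ contains all oriented cycles of all lengths from $2$ to $n$.
\end{theorem}

Krueger and Staudinger~\cite{KrSt} recently proved a rainbow version. The proof in~\cite{ABKPT} needs $C$ of order $\alpha^{-4}$. Its authors expected that order $\log(1/\alpha)$ is enough, and asked for the optimal dependence of $C$ on $\alpha$.

More is known about Hamilton cycles in undirected graphs. For $\alpha\to0$, Hahn-Klimroth, Maesaka, Mogge, Mohr, and Parczyk~\cite{HMMMP} showed that $C=(6+o(1))\log(1/\alpha)$ suffices, and Ma and Yan~\cite{MY} replaced the $6$ by the optimal constant $1$. Espuny D\'iaz and Razafindravola~\cite{EDR} found the sharp threshold when $\alpha\to1/2$. To our knowledge, the sharp threshold was not known for any fixed $\alpha\in(0,1/2)$, for graphs or for digraphs.

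We answer the question from~\cite{ABKPT} exactly when $\alpha$ is small. For $c\ge 0$, let
\begin{equation}\label{eq:phi}
\varphi(c):=\max_{y\ge0}\Big\{(1+y)e^{-y}+\exp(-ce^{-y})-1\Big\}.
\end{equation}
This function is continuous and decreases strictly from $1$ to $0$. It is the limiting proportion of vertices missed by a maximum matching in a random graph of average degree $c$. For $0<\alpha<1/2$, define $C^*(\alpha)$ to be the unique $C$ with
\[
(1-\alpha)\,\varphi\big((1-\alpha)C\big)=\alpha .
\]
We check in Section~\ref{sec:ingredients} that $C^*(\alpha)=\log(1/\alpha)+o(1)$ as $\alpha\to0$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha_0>0$ such that the following holds for every $\eps>0$ and every $\alpha=\alpha(n)\le\alpha_0$ with $\alpha n\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $C\ge C^*(\alpha)+\eps$ and $D_0$ is an $n$-vertex digraph with $\delta^0(D_0)\ge\alpha n$, then a.a.s.\ $D_0\cup D(n,C/n)$ contains all oriented cycles of all lengths from $2$ to $n$.
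\item If $C\le C^*(\alpha)-\eps$ and $D_0$ is the complete bipartite digraph with classes of sizes $\alpha n$ and $(1-\alpha)n$, then a.a.s.\ $D_0\cup D(n,C/n)$ has no consistently oriented Hamilton cycle.
\end{enumerate}
\end{theorem}

By monotonicity, $C=\log(1/\alpha)+O(1)$ therefore suffices in Theorem~\ref{thm:old} for every $\alpha$. The assumption $\alpha n\to\infty$ cannot be dropped. If $\alpha n=O(1)$ and $C\le\log n+O(1)$, then with probability bounded away from $0$ more than $\alpha n$ vertices of the larger class in (ii) have no random out-neighbor.

For the consistent orientation we can treat all densities. This gives the best constant in the digraph theorem of Bohman, Frieze, and Martin.

\begin{theorem}\label{thm:directed}
Fix $0<\alpha<1/2$ and $\eps>0$. If $C\ge C^*(\alpha)+\eps$ and $D_0$ is an $n$-vertex digraph with $\delta^0(D_0)\ge\alpha n$, then a.a.s.\ $D_0\cup D(n,C/n)$ has a consistently oriented Hamilton cycle. Moreover, Theorem~\ref{thm:main}\textup{(ii)} holds for this $\alpha$.
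\end{theorem}

The second main result of~\cite{ABKPT} assumes only that the \emph{minimum total degree} $\delta(D_0)$ is at least $2\alpha n$. It finds the oriented cycles with at most $(1-\eta)n$ vertices of indegree $1$, with $C$ of order $\alpha^{-12}$ when $\eta=\alpha$. We obtain the asymptotically optimal dependence on both parameters.

\begin{theorem}\label{thm:total}
For every $\eps>0$ there is a $C_0$ such that the following holds. Let $\alpha=\alpha(n)$ and $\eta=\eta(n)$ lie in $[1/n,1]$, and let
\[
C\ge\max\Big\{C_0,\ \frac{1+\eps}{2}\log\frac1\alpha,\ (1+\eps)\log\frac1\eta\Big\}.
\]
If $D_0$ is an $n$-vertex digraph with $\delta(D_0)\ge2\alpha n$, then a.a.s.\ $D_0\cup D(n,C/n)$ contains all oriented cycles of lengths from $2$ to $n$ that have at most $(1-\eta)n$ vertices of indegree $1$.
\end{theorem}

Neither coefficient can be lowered. Suppose that $\alpha\to0$ and $C\le\frac{1-\eps}{2}\log(1/\alpha)$. Then a.a.s.\ more than $\alpha n$ vertices in the larger class of the complete bipartite digraph meet no random edge, and there is no Hamilton cycle of any orientation. Now suppose that $\eta\to0$, $\alpha\le1/4$ and $C\le(1-\eps)\log(1/\eta)$. As in~\cite{ABKPT}, let $D_0$ consist of all edges from a set of size $2\alpha n$ to its complement. Then a.a.s.\ more than $\eta n$ vertices keep outdegree $0$, so every Hamilton cycle has more than $\eta n$ vertices of outdegree $0$.

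\smallskip

{\bf\noindent Notation.}
Host digraphs have vertex set $V:=[n]$. For a \emph{sign} $*\in\{+,-\}$, we write $N_D^*(v)$ for the out- or in-neighborhood of $v$, and $N_D^*(S):=\bigcup_{v\in S}N_D^*(v)$. Neighbors without a sign, and distances, refer to the underlying graph. For an undirected graph $G$, the set $N_G(S)$ consists of the vertices outside $S$ with a neighbor in $S$. A digraph is \emph{$m$-pseudorandom} if it has an edge from $S$ to $S'$ for all disjoint sets $S,S'$ of size $m$.

From now on, \emph{directed} means consistently oriented. The \emph{shape} of an oriented path, read from a chosen startpoint, is the word over $\{+,-\}$ that lists the directions of its edges; $|P|$ denotes the length of a shape $P$. Following~\cite{ABKPT}, a \emph{swap vertex} is an internal vertex of a path or cycle that is a sink or a source. A \emph{cherry} is a path with two edges whose middle vertex is a swap vertex. A \emph{matching} in a digraph is a set of edges with distinct tails and distinct heads. Thus it is a matching in the bipartite graph between a copy of $V$ for tails and a copy for heads.

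We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Implicit constants are absolute unless we say otherwise, and we ignore rounding where it is harmless.

\smallskip

Section~\ref{sec:overview} describes the strategy, and Section~\ref{sec:ingredients} contains the facts we need about random digraphs. Our embedding lemma is proved in Section~\ref{sec:embedding}. Theorems~\ref{thm:total}, \ref{thm:directed} and~\ref{thm:main} are proved in Sections~\ref{sec:total}, \ref{sec:directed} and~\ref{sec:main}, in this order. Section~\ref{sec:conclusion} discusses what remains open.

\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

Write $R:=D(n,C/n)$.

\subsection{Where the constant comes from}
A directed Hamilton cycle is in particular a perfect matching. If $D_0\cup R$ has no perfect matching, then there are sets $S,S'$ with $|S|+|S'|>n$ and no edge from $S$ to $S'$. For any $v\in S$ and $u\in S'$, the set $S'$ avoids $N^+_{D_0}(v)$ and the set $S$ avoids $N^-_{D_0}(u)$. So it is enough to control the matching numbers of $n^2$ random bipartite graphs with classes of size $(1-\alpha)n$. This leads to $C^*(\alpha)$, whatever $D_0$ is.

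\subsection{Finding all orientations at once}
We follow the outline of Montgomery~\cite{MontCycles}. Some of the random edges are set aside, and McDiarmid's coupling lets us treat them as bidirected. With probability $1-e^{-2n}$ they form an expander outside a small set $B$. We cover $B$ by a segment of the required cycle, close the cycle with a Hamilton path of the expander, and take a union bound over all orientations.

In~\cite{MontCycles} the degrees are logarithmic. Here they may be bounded, so $B$ may have linear size while joining two prescribed vertices takes about $\log n$ edges. We therefore do not prescribe the order in which $B$ is covered. When $s$ vertices remain, we reach one of them at an average cost of $O(\log(n/s))$ edges. Covering a set in stages with longer and longer connections is an idea from Montgomery's work on spanning trees~\cite{MontTrees}. We carry it out for oriented paths, with $B$ allowed to meet the set used for the connections. The outcome is that it suffices to place the vertices of low degree inside disjoint paths whose shapes occur often enough in the cycle.

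\subsection{Trading swap vertices for slack}
If the cycle has many swap vertices, then most vertices of low degree can serve as sinks or sources. This gives Theorem~\ref{thm:total}. Otherwise, we cover them by directed paths taken from a matching. These paths may be longer than the typical length $k$ of a directed segment of the cycle, and cutting them needs spare edges of $D_0$, which are scarce near the threshold. However, in this case the cycle has $\Omega(n/k)$ well-separated swap vertices. We assign some of them to vertices that have no in- or out-neighbor in $R$, and this frees enough of $D_0$ to pay for the cuts.

\section{Random digraph ingredients}\label{sec:ingredients}

Apart from standard concentration inequalities~\cite{JLR} and matching theory~\cite{LP}, we use three known results. The first is McDiarmid's coupling, in the form given in~\cite[Theorem~3.1]{MontCycles}. An \emph{oriented graph} is a digraph without cycles of length $2$.

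\begin{lemma}[\cite{McD,MontCycles}]\label{lem:coupling}
Let $\mathcal H$ be a family of oriented graphs on $[n]$, and let $D^*$ be obtained from $G(n,p)$ by replacing each edge with two opposite edges. Then $D(n,p)$ is at least as likely as $D^*$ to contain a member of $\mathcal H$.
\end{lemma}

The second is the Hamilton-connected form of the main theorem of Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov.

\begin{theorem}[\cite{DMMPS}]\label{thm:expander}
There is a constant $\Lambda\ge2$ with the following property. Let $G$ be a graph on $N\ge3$ vertices such that $|N_G(S)|\ge\Lambda|S|$ whenever $|S|<N/(2\Lambda)$, and any two disjoint sets of size at least $N/(2\Lambda)$ are joined by an edge. Then any two vertices of $G$ are the ends of a Hamilton path.
\end{theorem}

The third is the bipartite version of the formula of Karp and Sipser~\cite{KS}. It is the case of Poisson degrees in the results of Bordenave, Lelarge, and Salez.

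\begin{theorem}[{\cite[Theorems 2 and 3]{BLS}}]\label{thm:KS}
Fix $c>0$. The random bipartite graph with two classes of size $N$ and edge probability $c/N$ a.a.s.\ has matching number $(1-\varphi(c)+o(1))N$.
\end{theorem}

Let us estimate $\varphi(c)$ for large $c$. If $y$ attains the maximum in~\eqref{eq:phi} and $y':=ce^{-y}$, then differentiating gives $y=ce^{-y'}$. Hence $\varphi(c)=(y+y'+yy')/c-1$. This expression is symmetric and positive, so we may assume that $y'\ge\sqrt c-1$. Then $y\le ce^{1-\sqrt c}$ and so $y'=c-o(1)$. It follows that $\varphi(c)=e^{-y'}-O(y^2)=(1+o(1))e^{-c}$. Therefore $C^*(\alpha)=\log(1/\alpha)+o(1)$ as $\alpha\to0$.

The following notation is used in Sections~\ref{sec:embedding}, \ref{sec:total} and~\ref{sec:main}.

\begin{setting}\label{setting}
Let $\beta$ and $\gamma$ be constants, and let $C=C(n)$ and the positive integer $d=d(n)$ satisfy
\[
1/C\ll\beta\ll\gamma\le 1/100
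\qquad\text{and}\qquad
\tfrac12\log(n/d)\le C\le2\log n .
\]
Put $K:=4/\beta^2$, $\theta:=\sqrt C$ and $\zeta:=e^{-(1-3\gamma)C}$. Let $\delta(D_0)\ge2d$. Whenever $|N^*_{D_0}(v)|\ge d$, fix a set $A_v^*\subseteq N_{D_0}^*(v)$ of size $d$. For each $v$, this defines at least one of $A_v^+$ and $A_v^-$.

Write $R=D(n,C/n)$ as the union of independent random digraphs $R_0=D(n,p_0)$ and $R_1=D(n,K/n)$, where $p_0\ge(C-K)/n$. Fix a set $W_0$ of $(1-\gamma)n$ vertices. A vertex $v$ is \emph{$*$-low} if $|N^*_{R_0}(v)\cap W_0|<4\theta$. Define the following sets.
\begin{itemize}
\item $L$ consists of the vertices that are $*$-low for some sign $*$.
\item $Y_0$ consists of the vertices of $L$ and their neighbors in $R$.
\item $I$ consists of the vertices that are low for both signs, together with those that are within distance $2$ in $R$ of two distinct vertices of $L$.
\item For $Y\subseteq V$, the set $\Gamma(Y)$ consists of the vertices with at least $\theta$ $R$-neighbors in $Y$.
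\end{itemize}
\end{setting}

Note that the closed $R$-neighborhood of a vertex of $L\setminus I$ is disjoint from that of every other vertex of $L$. By passing to subsequences, we may always assume that $C$ is bounded or tends to infinity.

\begin{lemma}\label{lem:random}
In Setting~\ref{setting}, a.a.s.\ the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} $|\Gamma(Y)|\le8|Y|/\theta$ whenever $|Y|\le n/C^6$.
\item\label{R2} $R_0$ is $\beta n$-pseudorandom, and $|N^*_{R_0}(S)\cap W_0|\ge13|S|$ for both signs whenever $n/C^7\le|S|\le2\beta n$.
\item\label{R3} $|Y_0|\le\zeta n$ and $|I|\le\zeta^2n$.
\item\label{R4} Every vertex outside $L\cup I$ has at least $3\theta$ $R_0$-neighbors of each sign in $W_0\setminus Y_0$.
\item\label{R5} Every set $A_v^*$ has at most $d/\theta+10$ vertices in $Y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The probability that some set of size $s\le n/C^5$ spans more than $2s$ edges of $R$ is at most $\sum_{1\le s\le n/C^5}(e^3C^2s/4n)^s=o(1)$. If \ref{R1} fails, choose $S\subseteq\Gamma(Y)$ of size $\lfloor8|Y|/\theta\rfloor+1$. Then $S\cup Y$ has at most $n/C^5$ vertices and spans at least $\theta|S|/2>2(|S|+|Y|)$ edges. So \ref{R1} holds a.a.s.

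Pseudorandomness fails with probability at most $4^n\exp(-p_0\beta^2n^2)=o(1)$. If a set $S$ of size $s$ violates \ref{R2}, then for some $S'$ of size $13s$ it has no neighbor of the relevant sign in $W_0\setminus(S\cup S')$. For given $s$, the probability that such sets exist is at most $2(en/s)^{14s}\exp(-p_0sn/2)\le e^{-s}$. Summing over $s\ge n/C^7$ proves \ref{R2}.

A given vertex is $*$-low with probability at most
\[
\exp\big(-(1-\gamma)(C-K)+O(\theta\log C)\big)\le e^{-(1-2\gamma)C},
\]
even if its edges to five given vertices are disregarded. These events are independent for the two signs of one vertex, and also for two vertices once the edges between them are disregarded. Summing over the trees with at most four edges that can witness membership in $Y_0$ or $I$ gives
\[
\mathbb E|Y_0|=O(Ce^{-\gamma C})\,\zeta n
\qquad\text{and}\qquad
\mathbb E|I|=O(C^4e^{-2\gamma C})\,\zeta^2n .
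\]
If $C\to\infty$, then \ref{R3} follows from Markov's inequality. If $C$ is bounded, it follows from Chebyshev's inequality. Indeed, membership in $Y_0$ or $I$ is determined by a ball of radius $3$, and the balls around two given vertices are asymptotically independent.

The underlying graph of $R$ a.a.s.\ contains no $K_{2,3}$. If $v\notin L\cup I$, then all neighbors of $v$ in $Y_0$ lie in the closed neighborhood of a single vertex of $L$. So there are at most three of them, which gives \ref{R4}.

Finally, the distribution of $Y_0$ is invariant under the permutations preserving $W_0$. Let $j:=\lfloor d/\theta\rfloor+11$. Given that $|Y_0|\le\zeta n$, the probability that $|A_v^*\cap Y_0|\ge j$ is at most $\binom dj(\zeta/\gamma)^j\le\zeta^{j/2}$. This is $o(1/n)$, because $\zeta\le n^{-0.24}$ if $d\le\sqrt n$, and $j\ge n^{0.4}$ otherwise.
\end{proof}

\section{The embedding lemma}\label{sec:embedding}

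We begin with a bipartite form of the extension method of Friedman and Pippenger~\cite{FP}. The observation that steps can also be undone goes back to Feldman, Friedman, and Pippenger~\cite{FFP}. We include the short proof.

\begin{lemma}\label{lem:extension}
Let $\Delta,h,M$ be positive integers. Consider a bipartite graph with classes $X$ and $W$ in which every $S\subseteq X$ satisfies $|N(S)|\ge\Delta|S|$ if $|S|\le h$, and $|N(S)|\ge2\Delta h+M$ if $|S|\ge h$. Then there is a family of edge sets, called \emph{safe}, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The empty set is safe, and subsets of safe sets are safe.
\item No vertex of $W$ lies in two edges of a safe set.
\item If $f$ is safe, $|f|<M$, and $x\in X$ has $\deg_f(x)<\Delta$, then some new edge at $x$ can be added to $f$ so that it stays safe.
\end{enumerate}
\end{lemma}

\begin{proof}
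Call $f$ safe if it satisfies (b), has all degrees at most $\Delta$, and
\[
\psi_f(S):=|N(S)\setminus V(f)|-\sum_{x\in S}(\Delta-\deg_f(x))\ge0
\qquad\text{for all $S\subseteq X$ with $|S|\le2h$.}
\]
The empty set is safe, and deleting an edge does not decrease $\psi_f$. For (c), call $S$ \emph{tight} if $|S|\le2h$ and $\psi_f(S)=0$. As $|f|<M$, tight sets have size less than $h$. Since $\psi_f$ is submodular, a union of tight sets is therefore tight. If (c) fails, then each $w\in N(x)\setminus V(f)$ lies in $N(S_w)$ for some tight set $S_w$ not containing $x$. The union $S$ of these sets is tight, and $\psi_f(S\cup\{x\})=\deg_f(x)-\Delta<0$, a contradiction.
\end{proof}

A \emph{path system} $\cP$ is a family of vertex-disjoint oriented paths, each with at least two edges. We write $Z(\cP)$ for the set of their internal vertices, so every edge of $\cP$ meets $Z(\cP)$. Let $\kappa$ be a sufficiently large absolute constant.

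\begin{definition}[Room]\label{def:room}
An oriented path $J$ \emph{has room} for $\cP$ if the following holds for some choice of startpoints for the members of $\cP$. Let $t_P$ be the number of members of shape $P$. Then $J$ has edge-disjoint subpaths $J_P$, one for each shape that occurs, such that for some $k_P\ge1$ the path $J_P$ contains at least
\[
\kappa\, t_P\Big(1+\frac{|P|+\log(n/t_P)}{k_P}\Big)
\]
subpaths of shape $P$ whose startpoints are pairwise at distance at least $k_P$. All subpaths are read in the direction of $J$. An oriented cycle \emph{has room} for $\cP$ if one of its subpaths with at most $n/4$ edges does.
\end{definition}

\begin{lemma}[Covering lemma]\label{lem:cover}
Let $1/n\ll\beta\ll1$ and $m:=\beta n$. Let $D$ be an $m$-pseudorandom digraph on $V$, and let $\cP$ be a path system in $D$ with $|V(\cP)|\le m$. Let $W\subseteq V\setminus V(\cP)$ have size at least $0.9n$. Let $B\subseteq V\setminus Z(\cP)$ be a set of at most $2m$ vertices that includes the ends of all members of $\cP$. Suppose that
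\begin{equation}\label{eq:expand}
|N_D^*(S)\cap W|\ge12|S|
\end{equation}
for both signs and all $S\subseteq W\cup B$ with $|S|\le2m$. Then the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D$ contains every oriented cycle of length between $3\log_2n$ and $0.7n$.
\item Let $J$ be an oriented path with $n/2$ edges whose first $n/4$ edges have room for $\cP$. Then $D[W\cup B\cup V(\cP)]$ contains a copy of $J$ that covers $B\cup V(\cP)$ and has both ends in $W\setminus B$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{port} is a pair $(v,*)$ with $v\in W\cup B$ and $*\in\{+,-\}$. Form a bipartite graph by joining $(v,*)$ to the vertices of $N_D^*(v)\cap W$. In any set of ports, at least half have the same sign. Hence $s\le2m$ ports have at least $6s$ neighbors by~\eqref{eq:expand}, and $2m$ ports have at least $|W|-2m$ neighbors by pseudorandomness. So Lemma~\ref{lem:extension} applies with $\Delta=6$, $h=2m$ and $M=3n/4$.

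If a safe set $f$ joins $(v,*)$ to $w$, we call $w$ a \emph{child} of $v$ at this port. Each vertex has at most one parent. To \emph{grow} a path of a given shape is to add successive children by Lemma~\ref{lem:extension}(c).

We can also grow forests. Suppose that we are given $q$ roots and a word of length $\ell$ for each, where $q2^\ell\ge m$. We follow these words, adding one child per vertex in the early levels and two per vertex in as many final levels as are needed. This gives a forest with at least $m$ leaves at depth $\ell$, and adds at most $q\ell+4m$ edges to $f$. It is possible provided that $|f|$ stays below $M$ and every port we use has at most four children beforehand.

For (a), let the cycle have length $\ell$ and put $g:=\lceil\log_2m\rceil$. Start from the empty safe set and a child of an arbitrary port. Grow a segment of the cycle with $\ell-1-2g$ edges, and continue from each of its ends with a tree of depth $g$ and at least $m$ leaves. An edge of the appropriate direction between the two sets of leaves closes the cycle.

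We prove (b) in three steps. By adding a vertex of $W$ to $B$ if necessary, we may assume that $B\ne\emptyset$.

\smallskip
\emph{Step 1: ways out of $B$.}
Start with $f_0:=\emptyset$ and $B_1:=B$. For as long as possible, perform one of the following operations.
\begin{itemize}
\item Add to $f_0$ an edge whose end in $W$ lies in $B_1$, keeping $f_0$ safe.
\item Add to $B_1$ a vertex that has at least four children at one of its ports.
\end{itemize}
Throughout, $4|B_1\setminus B|\le|f_0|\le|B_1|$, and so $|B_1|\le3m$. At the end, each vertex outside $B_1$ has at most three children at each port. Moreover, since subsets of safe sets are safe, \emph{every child added from now on lies outside $B_1$}.

Extend $f_0$ to a safe set $f_1$ in which every vertex of $B_1$ has six children at each port. Then $|f_1|\le39m$. For $j\ge1$, let $B_{j+1}$ be the set of vertices of $B_j$ that have a port with at least five children in $B_j$. As parents are unique, $|B_{j+1}|\le|B_j|/5$. The \emph{rank} of $v$ is the largest $j$ with $v\in B_j$, or $0$ if $v\notin B_1$. At each port of each $v\in B_1$, mark two children of smaller rank than $v$, a first and a second. The marked children define a forest.

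An \emph{object} is either a member of $\cP$ or a vertex of $B_1\setminus V(\cP)$, regarded as a path without edges. Its rank is the largest rank of an end. Given an object and a word at least as long as its rank, a \emph{left exit} is a path with this shape obtained as follows. It leaves the startpoint of the object along first marked children until it is outside $B_1$, and is grown from there. A \emph{right exit} leaves the endpoint in the same way along second marked children.

\smallskip
\emph{Step 2: reserving places in $J$.}
Divide the members of $\cP$ into classes by shape, and the other objects into classes by rank. Consider a class of $t$ objects of shape $P$. It is given one \emph{round} for each $s=2^{\lceil\log_2t\rceil},\dots,4,2,1$, in this order. Put $g=g(s):=\lceil\log_2(n/s)\rceil$. Round $s$ consists of $2s$ \emph{slots}. A slot is a subpath of $J$ formed by $5g+1$ edges, followed by a subpath of shape $P$, followed by $g$ edges. Thus the class has $O(t)$ slots, of total length $O(t(|P|+\log(n/t)))$.

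All slots can be chosen edge-disjoint. For a class of members of $\cP$, place them in order in $J_P$, each as early as possible. Each slot uses or skips at most $2+(|P|+6g+1)/k_P$ of the subpaths in Definition~\ref{def:room}, so this succeeds when $\kappa$ is large. The remaining classes go in the second half of $J$, in order of decreasing rank. As $|B_j|\le3m\cdot5^{1-j}$, they need only $O(\beta\log(1/\beta)n)\le n/4$ edges.

\smallskip
\emph{Step 3: the embedding.}
Some unmarked child of a vertex of $B_1$ lies outside $B_1$, since there are $8|B_1|$ such unmarked children in all. We start the copy of $J$ there and embed $J$ from left to right. We maintain a safe set $f$, consisting of $f_1$ and the grown edges of the copy. An object is \emph{available} if it is not yet on the copy.

Between slots, we simply grow the copy. On reaching a slot, we try to embed it as follows, keeping $f$ safe: first a grown path with $3g$ edges, then one edge of $D$, then a left exit of length $2g$ traversed backwards, then the corresponding object, and finally a right exit of length $g$. The object must be available, belong to the current class, and have rank at most $g$. If this is impossible, the slot \emph{fails}, and we grow the copy through it.

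No vertex is used twice. Indeed, a newly grown child lies in $W\setminus B_1$ and had no parent, so it is not on the copy. Now consider a marked descendant of an available object of the current class. It has not yet been treated as an object, by the order of the classes. So it can be on the copy only if its parent is. By induction down the forest, it is not on the copy. Also, exits of different objects of one class are disjoint, since ends of members of $\cP$ have no parents and ranks decrease along the forest.

We have $|f|\le39m+n/2$ throughout. Each vertex of the copy outside $B_1$ receives at most one grown child, so it has at most four children at each port.

It remains to show that at most $s/2$ objects of the class are available after round $s$. For $s=1$, this means that the whole class has been covered. By induction, at most $s$ objects are available at the start of the round. Suppose that more than $s/2$ are available at its end. Then at least $s$ of its slots have failed. Also $|B_{g+1}|\le 3m\cdot5^{-g}\le s/4$, so more than $s/4$ available objects have rank at most $g$.

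Among $s$ failed slots, some $q\ge s/2^{2g+1}$ agree in the directions of the $2g+1$ edges that precede the subpath of shape $P$. From the images of the first vertices of these slots, grow a forest of depth $3g$, each tree following its own slot. As $q2^{3g}\ge n/2$, we obtain at least $m$ leaves. Next, read the last $2g$ of the common edges backwards. Follow the first half of this word by a left exit from each available object of rank at most $g$, and follow the second half by a forest. As $2^gs/4\ge n/4$, we again obtain at least $m$ leaves. These steps add $O(gs+m)=O(\beta\log(1/\beta)n)$ edges to $f$, so they can be carried out.

By pseudorandomness, $D$ has an edge of the required direction between the two sets of leaves. It links a failed slot to an object that was available when the slot failed. The safe set at that time, together with the two branches just found, is a subset of a safe set and hence safe. A right exit could then have been added by Lemma~\ref{lem:extension}(c). So the slot did not fail, a contradiction.

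Thus the copy covers all objects. Its ends lie in $W\setminus B_1$, as required.
\end{proof}

We return to Setting~\ref{setting} for the rest of this section.

\begin{definition}[Anchored]
A path system $\cP$ in $D_0\cup R$ is \emph{anchored} if $|V(\cP)|\le n/C^7$ and every vertex outside $Z(\cP)$ has at least $\theta$ $R_0$-neighbors of each sign in $W_0\setminus V(\cP)$.
\end{definition}

An anchored system may use edges of $R_1$. This is why setting $R_1$ aside has no effect on the threshold.

\begin{lemma}[Embedding lemma]\label{lem:embed}
A.a.s.\ the following holds for every anchored path system $\cP$ and every oriented cycle $\cC$ with $2\le|\cC|\le n$. If $|\cC|\le n-|V(\cP)|$, or if $\cC$ has room for $\cP$, then $D_0\cup R$ contains $\cC$.
\end{lemma}

\begin{proof}
Let $m:=\beta n$, and for a path system $\cP$ let $W:=W_0\setminus V(\cP)$. Call $\cP$ \emph{expanding} if $|V(\cP)|\le m$, the digraph $R_0$ is $m$-pseudorandom, and $R_0$ satisfies~\eqref{eq:expand} for all $S\subseteq V\setminus Z(\cP)$ with $|S|\le2m$.

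If \ref{R1} and \ref{R2} hold, then every anchored system is expanding. For $|S|\ge n/C^7$, this follows from \ref{R2}. For smaller $S$, we have $S\subseteq\Gamma(N_{R_0}^*(S)\cap W)$, so a failure of~\eqref{eq:expand} would contradict \ref{R1}. It therefore suffices to prove the lemma for expanding systems.

\smallskip
\emph{Medium cycles.} If an expanding system exists, apply Lemma~\ref{lem:cover}(a) to $R_0$ and $W$, with no paths and $B=\emptyset$. It shows that $R_0$ contains all oriented cycles of length between $3\log_2n$ and $0.7n$.

\smallskip
\emph{Long cycles.} Fix a set $Z\subseteq V$ and an oriented cycle $\cC$ of length $\ell>0.7n$. Reveal $R_0$ and the edges of $R_1$ that meet $Z$, and let $D$ be the union of these with $D_0$. This determines whether there is an expanding system $\cP$ with $Z(\cP)=Z$ for which $\cC$ satisfies the hypothesis. Suppose that there is one, and fix it. We show that $D_0\cup R$ contains $\cC$ with conditional probability at least $1-e^{-2n}$. A union bound over the at most $n4^n$ pairs $(Z,\cC)$ then completes this case.

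Apply Lemma~\ref{lem:coupling} to the family of oriented graphs on $V\setminus Z$ whose union with $D$ contains $\cC$. It allows us to replace the unrevealed edges by a binomial random graph $G$ on $V\setminus Z$ with edge probability $K/n$, whose edges may be used in either direction. With probability at least $1-4^ne^{-K\beta^2n}\ge1-e^{-2n}$, any two disjoint sets of size $m$ are joined in $G$. Assume that this holds.

Put $V':=V\setminus V(\cP)$ and $W':=V'\setminus W_0$, so $\gamma n/2\le|W'|\le\gamma n$. Let $B_0\subseteq V'$ be a largest set with $|B_0|\le2m$ and $|N_G(B_0)\cap W'|\le\Lambda|B_0|$. Then $|B_0|<m$, since otherwise $|N_G(B_0)\cap W'|\ge|W'|-3m>2\Lambda m$. By maximality,
\begin{equation}\label{eq:Gexp}
|N_G(S)\cap(W'\setminus B_0)|\ge\Lambda|S|
\qquad\text{for all $S\subseteq V'\setminus B_0$ with $|S|\le m$.}
\end{equation}

If $\cC$ has room for $\cP$, apply Lemma~\ref{lem:cover}(b) to $\cP$, with $B$ consisting of $B_0$ and the ends of the members of $\cP$. Otherwise, apply it with no paths and $B=B_0$. We obtain in $D$ a copy $J'$ of a subpath of $\cC$ with $n/2$ edges. It contains $B_0$ in its interior, avoids $W'\setminus B_0$, and has its ends in $V'$. In both cases, at least $\ell-n/2+1$ vertices of $V'$ are not internal to $J'$. Choose a set $U$ of exactly this many of them, including $W'\setminus B_0$ and the ends of $J'$.

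We have $|U|\ge n/5$ and $U\cap B_0=\emptyset$. Sets of size at most $m$ expand in $G[U]$ by~\eqref{eq:Gexp}. A set $S\subseteq U$ with $m\le|S|<|U|/(2\Lambda)$ has at least $|U|-|S|-m\ge\Lambda|S|$ neighbors in $U\setminus S$. By Theorem~\ref{thm:expander}, a Hamilton path of $G[U]$ joins the ends of $J'$. This completes a copy of $\cC$.

\smallskip
\emph{Short cycles.} It remains to consider lengths $2\le\ell\le3\log_2n$. Suppose first that $C\to\infty$. The number of $2$-cycles in $R$ is binomial with mean tending to infinity, so let $\ell\ge3$. The expected number $\mu$ of $\ell$-cycles in $G(n,C/n)$ is at least $C^\ell/(4\ell)$. The expected number of pairs of such cycles whose common edges form $i\ge1$ paths is at most $4\ell\mu^2(2\ell^3/n)^i$. By Janson's inequality and Lemma~\ref{lem:coupling}, a given orientation is missing from $R$ with probability at most $\exp(-\min\{\mu,\sqrt n\}/2)$. The sum over all lengths and orientations is $o(1)$.

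Now suppose that $C$ is bounded, so that $d\ge e^{-2C}n$ is linear in $n$. By the medium case, we need only consider outcomes in which $R$ contains all oriented cycles of length $n/2$. Then $R$ has $q:=\lfloor d/(8\ell)\rfloor$ disjoint copies of the path obtained by deleting an edge from $\cC$. Relabel $R$ by a uniformly random permutation, which preserves its distribution, and reveal the $q$ pairs of ends one at a time. At each step, at least $dn/2$ edges of $D_0$ avoid the vertices already revealed. So the next pair is closed by an edge of $D_0$ in the required direction with probability at least $d/(2n)$. Hence $\cC$ is missing with probability at most $\exp(-qd/2n)\le e^{-\sqrt n}$, and a union bound finishes the proof.
\end{proof}

The paths we construct may use up the neighbors of other vertices. The next lemma repairs this with a few edges of $D_0$.

\begin{lemma}[Repair lemma]\label{lem:repair}
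Suppose that \ref{R1} holds. Let $\cP$ be a path system in $D_0\cup R$, and let $I',Y\subseteq V$, with $|V(\cP)|,|I'|\le n/C^8$. Suppose that every vertex outside $Z(\cP)\cup I'$ has at least $2\theta$ $R_0$-neighbors of each sign in $W_0\setminus Y$. Put
\[
r:=2|I'|+16|V(\cP)\setminus Y|/\theta,
\]
and suppose that every set $A_v^*$ has at least $5r$ vertices outside $V(\cP)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\delta^0(D_0)\ge d$, then there is an anchored system consisting of one path of the same shape for each member of $\cP$, together with at most $r$ directed paths with two edges.
\item If $\cP$ consists of cherries, then there is an anchored system of at most $|\cP|+r$ cherries.
\end{enumerate}
\end{lemma}

\begin{proof}
We modify the system in steps. Let $Y'$ be the set of vertices outside $Y$ that have belonged to the system at any time so far. While some $v\in I'\cup\Gamma(Y')$ is not an internal vertex, we make it one as follows. All new ends are chosen from the sets $A_x^*$, outside the current system and different from $v$.

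In case (a), if $v$ is an end of a path, we first replace it by another $D_0$-neighbor of the adjacent internal vertex, with the same sign. We then add a directed path with two edges and middle vertex $v$. In case (b), if $v$ is an end of a cherry, we first replace this cherry by a cherry of $D_0$ with the same middle vertex. We then add a cherry of $D_0$ with middle vertex $v$.

Internal vertices stay internal, and each step involves at most five new vertices. If we reach step number $a$, then the $a$ vertices chosen so far are distinct and lie in $I'\cup\Gamma(Y')$. By \ref{R1},
\[
a\le|I'|+8\big(|V(\cP)\setminus Y|+5a\big)/\theta,
\]
so $a\le r$. Hence new ends are always available, and the process stops within $r$ steps. The final system lies in $Y\cup Y'$ and has at most $n/C^7$ vertices. Every vertex that is not internal lies outside $I'\cup\Gamma(Y')$, so the system is anchored.
\end{proof}

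\section{Proof of Theorem~\ref{thm:total}}\label{sec:total}

\begin{proof}
We may assume that $\eps\le1$ and that $C$ equals the maximum in the statement. Use Setting~\ref{setting} with $\gamma:=\eps/100$ and $d:=\lceil\alpha n\rceil$, and assume the conclusions of Lemmas~\ref{lem:random} and~\ref{lem:embed}. By the choice of $C$,
\begin{equation}\label{eq:zeta}
\zeta\le e^{-\eps C/3}\min\{\eta,\sqrt\alpha\}.
\end{equation}
In particular, $|I|\le d/100$.

Each $z\in L\setminus I$ is low for only one sign, so it is the middle vertex of a cherry in $R_0$. These cherries are disjoint and lie in $Y_0$. We apply Lemma~\ref{lem:repair}(b) to them with $Y=Y_0$ and $I'=I$, so that $r=2|I|$. The degree condition is \ref{R4}. If $r>0$, then $d\ge100$, and \ref{R5} gives $|A_v^*\setminus Y_0|\ge d/10\ge5r$. We obtain an anchored system $\cP$ of at most $2\zeta n$ cherries.

Let $\cC$ be a cycle as in the theorem. By Lemma~\ref{lem:embed}, we may assume that $|\cC|>n-|V(\cP)|$, and we need only show that $\cC$ has room for $\cP$. Now $\cP$ is nonempty, so $\zeta n\ge1/2$, and $\eta n$ is large by~\eqref{eq:zeta}. The cycle has at least $\eta n-6\zeta n\ge\eta n/2$ swap vertices. By averaging, some subpath with $n/4$ edges contains $\Omega(\eta n)$ of them. Sinks and sources alternate, so this subpath splits into two parts that each contain $\Omega(\eta n)$ of both. With $k_P=1$, Definition~\ref{def:room} asks for only $O(\zeta\log(1/\zeta)n)=O(C\zeta n)$ copies of each of the two cherries. By~\eqref{eq:zeta}, we have enough.
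\end{proof}

\section{Proof of Theorem~\ref{thm:directed}}\label{sec:directed}

In this section $C$ need not be large. We put $d:=\alpha n$ and $R:=D(n,C/n)$, and we fix sets $A_v^*\subseteq N^*_{D_0}(v)$ of size $d$ as before. The following lemma is also used in Section~\ref{sec:main}.

\begin{lemma}\label{lem:hall}
Fix $0<\alpha<1/2$ and $C>C^*(\alpha)$. There is a $\delta>0$ such that the following holds for every fixed $0<\xi\le\delta/4$. If $\delta^0(D_0)\ge d$, then a.a.s.\ there is a digraph $H$ with $R\subseteq H\subseteq D_0\cup R$ and the following properties.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} Every family of disjoint directed cycles in $H$ has at most $2\xi n$ members.
\item\label{H2} For all $u,v\in V$, there is a matching $M_{uv}$ in $R$ from $V\setminus A_u^-$ into $V\setminus A_v^+$ that leaves at most $d-\delta n$ vertices unmatched on each side.
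\item\label{H3} If $|S|,|S'|\ge\xi n$ and $H$ has no edge from $S$ to $S'$, then there are $v\in S$ and $u\in S'$ with $|A_v^+\cap S'|\le\xi n$ and $|A_u^-\cap S|\le\xi n$.
\item\label{H4} If $|S|\ge\xi n$, then $|N_H^*(S)|\ge\min\{|S|+\delta n/2,\,(1-\xi)n\}$ for both signs.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\delta$ by $2\delta:=\alpha-(1-\alpha)\varphi((1-\alpha)C)>0$. The edges of $R$ from $V\setminus A_u^-$ to $V\setminus A_v^+$ form a random bipartite graph with classes of size $(1-\alpha)n$. The only difference is the absence of loops, which accounts for at most $C$ edges in expectation. By Theorem~\ref{thm:KS}, a maximum matching misses $d-2\delta n+o(n)$ vertices on each side in expectation. Changing the edges at one tail changes the matching number by at most $1$. So \ref{H2} follows from the bounded differences inequality and a union bound over $u$ and $v$.

Let $R'$ be an independent copy of $D(n,2/(\xi^2n))$, and put $H:=R\cup(D_0\cap R')$. The expected number of directed cycles of length at most $1/\xi$ in $R\cup R'$ is bounded, and at most $\xi n$ longer cycles can be disjoint. This gives \ref{H1}. If $S$ and $S'$ violate \ref{H3}, then $D_0$ has at least $\xi^2n^2$ edges from $S$ to $S'$, and none of them is in $R'$. The probability that this happens for some pair of sets is at most $4^ne^{-2n}=o(1)$.

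For \ref{H4}, by symmetry consider $*=+$. We may assume that $S':=V\setminus N_H^+(S)$ has size at least $\xi n$. Take $u$ and $v$ from \ref{H3}. Then $N_H^+(S)$ contains at least $d-\xi n$ vertices of $A_v^+$. Through $M_{uv}$, it also contains at least $|S|-\xi n-(d-\delta n)$ vertices outside $A_v^+$. The total is at least $|S|+\delta n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:directed}]
We start with the lower bound. Let $D_0$ be the complete bipartite digraph, and let $C=C^*(\alpha)-\eps$. Deleting the smaller class from a directed Hamilton cycle leaves a matching with at least $n-2d$ edges of $R$ inside the larger class. By Theorem~\ref{thm:KS}, the largest such matching a.a.s.\ has $(1-\alpha)\big(1-\varphi((1-\alpha)C)\big)n+o(n)<n-2d$ edges.

For the upper bound we use a simple absorbing cycle, in the spirit of~\cite{RRS}. The random digraph contains the union of independent copies of $D(n,(C^*(\alpha)+\eps/2)/n)$ and $D(n,\eps/2n)$. The second a.a.s.\ has $\lambda n$ vertex-disjoint edges, for some $\lambda=\lambda(\eps)>0$. We apply Lemma~\ref{lem:hall} to the first, obtaining $\delta$ and $H$, with
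\[
\rho:=\min\{\alpha^2\lambda,\delta\}/10
\qquad\text{and}\qquad
\xi:=\alpha^2\rho/6 .
\]

From the $\lambda n$ disjoint edges, select disjoint sets $M$ and $M'$ of $\rho n$ and $\lambda n/2$ edges. By symmetry, we may take them to be uniformly distributed. By concentration for random permutations, a.a.s.\ the following holds for any two sets $A,A'$ of the form $A_v^*$: in each of $M$ and $M'$, at least an $\alpha^2/2$ proportion of the edges go from $A$ to $A'$.

Order $M$ cyclically. Join the head $x$ of each edge to the tail $y$ of the next through an edge of $M'$ from $A_x^+$ to $A_y^-$. As $\alpha^2\lambda/4\ge\rho$, distinct such edges can be chosen greedily. We obtain a directed cycle containing $M$, on a set $U$ of $4\rho n\le\delta n/2$ vertices.

By \ref{H4}, every $S\subseteq V\setminus U$ satisfies $|N_H^+(S)\setminus U|\ge|S|-\xi n$. By Hall's theorem, $H-U$ has a matching with at least $|V\setminus U|-\xi n$ edges. This matching partitions $V\setminus U$ into at most $\xi n$ directed paths and, by \ref{H1}, at most $2\xi n$ directed cycles. Opening the cycles, we get at most $3\xi n=\alpha^2\rho n/2$ paths. A path from $y$ to $x$ can be inserted into our cycle in place of any edge of $M$ from $A_y^-$ to $A_x^+$. Choosing distinct such edges greedily gives a directed Hamilton cycle.
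\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By passing to a subsequence, we may assume that $\alpha$ converges. If the limit is positive, then the continuity of $C^*$ allows us to treat $\alpha$ as fixed. Put $d:=\alpha n$.

Part (ii) for fixed $\alpha$ was proved in Section~\ref{sec:directed}. Suppose that $\alpha\to0$ and $C=C^*(\alpha)-\eps$. The number of vertices of the larger class with no out-neighbor in that class is binomial with mean $(e^\eps+o(1))d$. So a.a.s.\ it exceeds $d$. In a directed Hamilton cycle, these vertices would need distinct successors in the smaller class. This proves (ii).

For part (i), we may assume that $\eps\le1/2$ and $C=C^*(\alpha)+\eps$. Use Setting~\ref{setting} with $\gamma:=1/100$, which is possible when $\alpha_0$ is small. Assume the conclusions of Lemmas~\ref{lem:random} and~\ref{lem:embed}. Let $X^*\subseteq L$ be the set of vertices $v$ with $N_R^*(v)=\emptyset$. Its size is binomial, so a.a.s.\ $|X^*|=(1+o(1))e^{-C}n$. For small $\alpha_0$, we then have
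\begin{equation}\label{eq:sizes}
d/2\le|X^*|\le2d,\qquad |I|\le d/\theta,\qquad 100\alpha\le\zeta\le\alpha^{0.96}.
\end{equation}

Apply Theorem~\ref{thm:total} with $\eta:=\alpha^{0.6}$ and with $1/2$ in place of $\eps$. It provides all oriented cycles except for some that have length greater than $(1-\eta)n$ and fewer than $\eta n$ swap vertices. We call such cycles \emph{almost directed}.

\begin{lemma}\label{lem:scale}
Let $k_0\ge\alpha^{-1/2}$ be a power of $2$ with $k_0=o(n)$. For every almost directed cycle $\cC$, there is a power of $2$, say $k$, with $\alpha^{-1/2}/2\le k\le k_0$ and the following property. The cycle $\cC$ has room for every path system on at most $4\zeta n$ vertices that consists of directed paths with at most $k$ edges and, only if $k<k_0$, at most $10^4\zeta n/k$ cherries.
\end{lemma}

\begin{proof}
Let $J_1$ and $J_2$ be consecutive subpaths of $\cC$ with $n/8$ edges each. A vertex of $J_i$ is \emph{$k$-straight} if it is followed in $J_i$ by $k$ edges of the same direction. Let $k\le k_0$ be the largest power of $2$ such that one of the two paths, say $J_1$, has at least $n/16$ $k$-straight vertices. At most $k(\eta n+1)$ vertices of $J_i$ are not $k$-straight, for any $k$, so our choice satisfies $k\ge\alpha^{-1/2}/2$.

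At least $n/32$ of the $k$-straight vertices of $J_1$ are followed by edges of one common direction. Read all directed paths of the system so that they have this direction, and let $t_\ell$ of them have $\ell$ edges. The inequality $t\log(a/t)\le a$, with $a=\zeta ne^{-\ell}$, gives
\[
\sum_\ell t_\ell\big(1+\ell+\log(n/t_\ell)\big)
\le\sum_\ell\Big(t_\ell\big(1+2\ell+\log(1/\zeta)\big)+\zeta ne^{-\ell}\Big)
=O(\zeta\log(1/\zeta)n).
\]
Hence we can divide $J_1$ greedily among these shapes as in Definition~\ref{def:room}, with $k_P=1$.

If $k<k_0$, then fewer than $n/16$ vertices of $J_2$ are $2k$-straight. So $\Omega(n)$ vertices of $J_2$ are within distance $2k$ of a swap vertex of $J_2$. It follows that $J_2$ has $\Omega(n/k)$ swap vertices $s_1,s_2,\dots$, in this order, that are pairwise at distance at least $2k$. The segment from $s_{2i-1}$ to $s_{2i}$ includes a sink and a source. Therefore $J_2$ splits into one part with $\Omega(n/k)$ sinks and one part with $\Omega(n/k)$ sources, in each case pairwise at distance at least $2k$. Since $\log(k/\zeta)\le k$, Definition~\ref{def:room} with $k_P=2k$ asks for only $O(\zeta n/k)$ of each.
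\end{proof}

By Lemma~\ref{lem:embed}, it now suffices to choose $k_0$ and, for each possible $k$, to construct an anchored system of the kind described in Lemma~\ref{lem:scale}.

\subsection{The case $\alpha\to0$}
Let $k_0$ be the least power of $2$ that is at least $\alpha^{-1/2}$. We construct a single anchored system of directed paths with at most four edges. Put $\rho:=\eps/20$. As $C\ge\log(1/\alpha)+\eps/2$ for large $n$, we have $|X^*|\le(1-4\rho)d$. By \ref{R5}, $|A_v^*\cap Y_0|=o(d)$.

For each $z\in L\setminus I$, we choose a directed path $(z^-,z,z^+)$. If $z\notin X^*$, we take $z^*\in N_R^*(z)$. Since $z$ is low for only one sign, we can ensure that $z^-\ne z^+$. For $z\in X^*\setminus I$, we take $z^*\in A_z^*\setminus Y_0$, and these choices are distinct for each fixed sign. This can be done greedily even if $2\rho d$ further vertices of $A_z^*$ are forbidden at each step. Let $Y'$ be the set of vertices chosen outside $Y_0$, so $|Y'|\le2d$.

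Two of these paths can meet only if $z^+=w^-$ for some $z\in X^+$ and $w\in X^-$. In that case we concatenate them. No vertex of $L\setminus I$ lies in both $X^+$ and $X^-$, so we obtain a system $\cP$ of directed paths with two or four edges.

Suppose that $d>\log^2n$. By the Chernoff bound, there is a set $Q\subseteq V\setminus Y_0$ with $\rho d/2\le|A_v^*\cap Q|\le2\rho d$ for all $v$ and $*$. We forbid the vertices of $Q$ in the construction of $\cP$. Then Lemma~\ref{lem:repair}(a) applies with $Y=Y_0$ and $I'=I$, because $r\le34d/\theta=o(d)$. The resulting anchored system has at most $\zeta n+3d\le4\zeta n$ vertices.

Suppose instead that $d\le\log^2n$. Then $I=\emptyset$ by \ref{R3}. The probability that some vertex has three $R$-neighbors in some $A_v^*$ is $O(n^2(dC/n)^3)=o(1)$, so we may assume that this does not happen. At each step, forbid the $R$-neighbors of $\Gamma(Y')$, for the current set $Y'$. By \ref{R1}, this excludes at most $32d/\theta=o(d)$ vertices of $A_z^*$. In the end, every vertex has at most $\theta+1$ $R$-neighbors in $Y'$. So $\cP$ itself is anchored, by \ref{R4}.

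\subsection{The case of fixed $\alpha$}
Let $\delta$ be given by Lemma~\ref{lem:hall}. Choose constants $k_0$ and $\xi$, with $k_0$ a power of $2$, such that $\xi\ll1/k_0\ll\delta,\alpha$. Let $H$ be as in that lemma. Fix $k$ with $\alpha^{-1/2}/2\le k\le k_0$, and put
\[
\rho:=\frac{100\zeta}{\alpha k},
\qquad
\tau:=\begin{cases}6\rho&\text{if }k<k_0,\\ 0&\text{if }k=k_0.\end{cases}
\]
By~\eqref{eq:sizes}, $\rho\le200\alpha^{0.46}$ is small. By the choice of $k_0$ and $\xi$,
\begin{equation}\label{eq:slack}
\xi n\le\rho d/100
\qquad\text{and}\qquad
\delta n/2+\tau d/3\ge2\rho d .
\end{equation}

\smallskip
\emph{Step 1: matching the vertices of low degree.}
We construct a set $Z\supseteq L\cup I$ and two matchings in $H$. The matching $M^+$ will be maximum among those with all tails in $Z$, and $M^-$ will be maximum among those with all heads in $Z$. Throughout, let
\[
Y':=\big(Z\cup V(M^+)\cup V(M^-)\big)\setminus Y_0 .
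\]

Start with $Z=L\cup I$. Match each $z\in L\setminus(I\cup X^+)$ to an out-neighbor in $R$. These out-neighbors are distinct and lie in $Y_0$. Enlarge this matching to a maximum one, $M^+$, along augmenting paths. There are at most $|X^+|+|I|$ augmentations, and each introduces only one new head. Construct $M^-$ symmetrically. At this point $|Y'|\le5d$.

While there is a vertex in $\Gamma(Y')\setminus Z$, add it to $Z$, and augment each of the two matchings if possible. Each such step adds at most three vertices to $Y'$. By \ref{R1}, the number $a$ of steps satisfies $a\le8(5d+3a)/\theta$. So when the process ends,
\begin{equation}\label{eq:Z}
|Z\setminus L|=O(d/\theta)\qquad\text{and}\qquad|Y'|\le6d .
\end{equation}
Put $Y:=Y_0\cup Y'$. By \ref{R4}, every vertex outside $Z$ has at least $2\theta$ $R_0$-neighbors of each sign in $W_0\setminus Y$. By \ref{H4} and Hall's theorem, each of $M^+$ and $M^-$ has at least $|Z|-\xi n$ edges.

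\smallskip
\emph{Step 2: reserving neighbors in $D_0$.}
For each $z\in(X^+\cup X^-)\setminus I$, fix a cherry $K_z$ in $R_0$ with middle vertex $z$. These cherries are disjoint, and their ends lie outside $L$. Call $z$ \emph{eligible} if both ends of $K_z$ lie outside $Z$. By~\eqref{eq:sizes} and~\eqref{eq:Z}, all but $O(d/\theta)$ vertices of $X^+\cup X^-$ are eligible.

Form $T$ by taking each eligible vertex with probability $\tau$. Form $Q$ by taking each vertex of $V\setminus(Y_0\cup Z)$ with probability $\rho$. All choices are independent. Let
\[
U:=Q\cup\bigcup_{z\in T}V(K_z),
\]
so that $U\cap Z=T$. Let $E_{uv}$ be the set of vertices that $M_{uv}$ joins to $Z\setminus L$, so $|E_{uv}|=O(d/\theta)$. By Hoeffding's inequality, the $O(n^2)$ quantities below are a.a.s.\ all within $o(n)$ of their means. Using \ref{R5}, \eqref{eq:sizes} and~\eqref{eq:Z}, we can therefore fix $T$ and $Q$ such that, for all vertices $u,v$ and both signs $*$,
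\begin{align}
&|T|\le25\rho d,\qquad |U|\le n/4,\qquad |U\cap Y|=O(\rho d),\label{eq:U1}\\
&|A_v^*\cap Q|\ge 3\rho d/4,\qquad |A_v^*\cap U|\le 3\rho d/2,\qquad |E_{uv}\cap U|\le\rho d/2,\label{eq:U2}\\
&|(T\cap X^+)\setminus A_u^-|\ge\tau d/3,\qquad |(T\cap X^-)\setminus A_v^+|\ge\tau d/3.\label{eq:U3}
\end{align}

\begin{claim}\label{claim:hall}
For both signs, every $S\subseteq Z\setminus T$ with $|S|\ge\xi n$ satisfies $|N_H^*(S)\setminus U|\ge|S|$.
\end{claim}

\begin{proof}
By symmetry, consider $*=+$, and put $S':=V\setminus N_H^+(S)$. If $|S'|<\xi n$, the claim holds because $|Z|,|U|\le n/4$. Otherwise, take $u$ and $v$ from \ref{H3}. Let $N$ be the set of heads of the edges of $M_{uv}$ with tails in $S$. Then $N\cap A_v^+=\emptyset$.

At most $d-\delta n$ vertices of $V\setminus A_u^-$ are not tails of $M_{uv}$. They include all of $(T\cap X^+)\setminus A_u^-$, which is disjoint from $S$. By~\eqref{eq:U3},
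\[
|N|\ge|S|-\xi n-(d-\delta n)+\tau d/3 .
\]
An $R$-neighbor of a vertex of $L\setminus T$ lies in $Y_0$, so it is not in $Q$. It also lies in no $K_z$ with $z\in T$, since $T\subseteq L\setminus I$. Hence $N\cap U\subseteq E_{uv}$. By~\eqref{eq:U2} and~\eqref{eq:slack},
\[
|N_H^+(S)\setminus U|\ge(d-\xi n)+|N|-2\rho d\ge|S|+\delta n/2+\tau d/3-2\rho d\ge|S|.\qedhere
\]
\end{proof}

Delete from $M^+$ all edges that meet $U$. By~\eqref{eq:U1}, all but $O(\rho d)$ vertices of $Z\setminus T$ are still tails. Augment to a maximum matching from $Z\setminus T$ into $V\setminus U$. This introduces $O(\rho d)$ new heads. By Claim~\ref{claim:hall}, all but at most $\xi n$ vertices of $Z\setminus T$ are now tails. Treat $M^-$ in the same way.

By the Mendelsohn--Dulmage theorem (see~\cite{LP}), there is a matching $F\subseteq M^+\cup M^-$ whose tails include those of $M^+$ and whose heads include those of $M^-$. Regard $F$ as a digraph on $V(F)\cup(Z\setminus T)$. It is a disjoint union of directed paths and cycles, and each of its edges meets $Z\setminus T$. It avoids $U$ and has only $O(\rho d)$ vertices outside $Y$, so it has at most $2\zeta n$ vertices. At most $\xi n$ vertices of $Z\setminus T$ have no out-edge in $F$, and at most $\xi n$ have no in-edge.

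\smallskip
\emph{Step 3: cutting the paths.}
Delete one edge from each cycle of $F$. By \ref{H1}, this removes at most $2\xi n$ edges. Then delete at most $4\zeta n/k$ further edges, so that every component is a directed path on at most $k/2$ vertices. Discard the isolated vertices outside $Z$. The total number of in- and out-edges now missing at vertices of $Z\setminus T$ is at most
\[
2\xi n+2(2\xi n+4\zeta n/k)\le\rho d/4 .
\]
By~\eqref{eq:U2}, we can supply all of them greedily from $D_0$, using distinct vertices of $Q$ as their other ends. Finally, add the cherries $K_z$ with $z\in T$.

The result is a path system $\cP$ with $Z\subseteq Z(\cP)$ and $|V(\cP)\setminus Y|=O(\rho d)$. It consists of directed paths with at most $k$ edges and at most $25\rho d=2500\zeta n/k$ cherries, and there are no cherries if $k=k_0$. Each $A_v^*$ still has at least $\rho d/2$ vertices outside $V(\cP)$. So Lemma~\ref{lem:repair}(a) applies with $I'=\emptyset$, because $r=O(\rho d/\theta)$. It gives an anchored system on at most $4\zeta n$ vertices of the kind described in Lemma~\ref{lem:scale}. This completes the proof of Theorem~\ref{thm:main}.\qed

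\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:main} leaves one range open. For $\alpha_0<\alpha<1/2$, our results place the threshold for containing all oriented cycles between $C^*(\alpha)$ and the absolute constant $C^*(\alpha_0)$. In this range we have determined the threshold exactly only for the directed Hamilton cycle. The embedding lemma needs a large average degree, so a new idea seems necessary. We expect that the directed cycle is always the hardest one to find.

\begin{conjecture}
Theorem~\ref{thm:main}\textup{(i)} holds for every fixed $0<\alpha<1/2$.
\end{conjecture}

Our results also give first-order thresholds for individual orientations. Suppose that $\alpha,\eta\to0$ and $\alpha n\to\infty$, and let $\cC$ be an $n$-vertex oriented cycle with exactly $\eta n$ swap vertices. By Theorems~\ref{thm:main} and~\ref{thm:total}, if $\delta^0(D_0)\ge\alpha n$, then $D_0\cup D(n,C/n)$ a.a.s.\ contains $\cC$ for some
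\[
C=(1+o(1))\max\Big\{\frac12\log\frac1\alpha,\ \log\frac1{\alpha+\eta}\Big\}.
\]
The complete bipartite digraph shows that this is best possible. We saw the first term in the introduction. For the second, a vertex of the larger class with no random out-neighbor must be a sink of $\cC$ or send an edge of $\cC$ to the smaller class, so there can be at most $(\eta+2\alpha)n$ such vertices. This is a perturbed analog of Montgomery's thresholds in $D(n,p)$~\cite{MontCycles}. For fixed $\alpha$, we do not know the exact constant for the anti-directed Hamilton cycle.

\end{document}
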